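\documentclass[letterpaper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{MSW Oscillations and Spin Precession -- Antineutrinos from the Outer Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Majorana transition moment $\mu$ allows solar magnetic fields to turn
neutrinos into antineutrinos. For the measured oscillation parameters the
neutrino and antineutrino levels do not cross, and current analyses conclude
that a smooth field matters only through its value at the production point. Is
the rest of the Sun really invisible? We show that it is not. In the outer Sun
matter couples $\nu_2$ to $\bar\nu_2$, while their splitting is too small for
the evolution to be adiabatic. We obtain the amplitude in closed form, with an
explicit error bound that remains useful when $\int\mu B\,dr\gg1$. It is a
Fourier transform of the field with respect to column density. At 10 MeV, a
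uniform field in the convective zone produces about six times more $\bar\nu_e$
than the same field in the core. The KamLAND bound then gives
$\mu\bar B\lesssim4\times10^{-9}\mu_B$ kG for the column-averaged strength of
any smooth convective-zone field of fixed direction, with no assumption about
the spectrum of turbulence. Nonstandard interactions are also treated.
\end{abstract}

\section{Standard LMA solution: neutrino and antineutrino levels}
\label{sect:levels}

No electron antineutrinos have been seen from the Sun. For $^8$B neutrinos above
8.3 MeV, KamLAND limits the conversion probability
$P\equiv P(\nu_e\to\bar\nu_e)$ to $3.5\times10^{-5}$ at 90\% C.L.\
\cite{KL22}, down from $2.8\times10^{-4}$ in its first search \cite{KL04}. A
flux could arise from neutrino spin precession (NSP) combined with flavor
oscillations \cite{LM,Akh}. For the Large Mixing Angle (LMA) parameters, the
accepted picture has three parts:
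\begin{itemize}
\item Large mixing removes the level crossing. On this basis Friedland
\cite{F06,F05} concluded that the radiative zone cannot produce a flux above the
bound of \cite{KL04}. The absence of crossings has recently been confirmed for
three flavors \cite{Bakhti}.
\item A smooth field acts only at the production point $r_0$ \cite{AP}. For
fields varying on scales $\ell\gg10^{-4}R_\odot$, Akhmedov and
Mart\'inez-Mirav\'e \cite{AM} find
\begin{equation}\label{eq:core}
P_{\rm core}\simeq1.1\times10^{-10}
\left(\frac{\mu_{12}B_\perp(r_0)}{10^{-12}\mu_B\cdot10\,{\rm kG}}\right)^2 .
\end{equation}
This is also the basis of the latest sensitivity study \cite{Bakhti}.
\item The convective zone contributes through fluctuations on the scale of the
flavor oscillation length \cite{F05,Miranda}. Smooth fields there have no
appreciable effect \cite{AM,JJ}.
\end{itemize}
We will see that the absence of crossings does not imply the other conclusions.

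Let us first decouple mass eigenstate 3; its effect is given at the end of
Sect.~\ref{sect:flip}. In the vacuum mass basis
$(\nu_1,\nu_2,\bar\nu_1,\bar\nu_2)$ the Hamiltonian is
\begin{equation}\label{eq:H}
H=\begin{pmatrix}
V_{11}&v&0&-\beta^*\\
v&\omega+V_{22}&\beta^*&0\\
0&\beta&-V_{11}&-v\\
-\beta&0&-v&\omega-V_{22}
\end{pmatrix},
\qquad
\begin{array}{l}
V_{ii}=(|U_{ei}|^2-y/2)V_e,\\[2pt]
v=|U_{e1}U_{e2}|V_e .
\end{array}
\end{equation}
Here $\omega=\Delta m_{21}^2/2E_\nu$, $V_e=\sqrt2G_Fn_e$, $y=n_n/n_e$, and
$\beta=\mu_{12}b$, where $b=B_x+iB_y$ is the transverse field. We write
$T=V_{11}+V_{22}$ and $d=V_{22}-V_{11}$. For numerical estimates we take
$\sin^2\theta_{12}=0.309$, $\sin^2\theta_{13}=0.022$ and
$\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, so that $1/\omega=53$ km at 10 MeV.

Let $E_i,\bar E_j$ be the levels at $\beta=0$, and $\theta_m,\bar\theta_m$ the
mixing angles in matter. The neutrino is born in level $i$ with probability
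$f_i$, where $f_2=\cos^2\theta_{13}\sin^2\theta_m(r_0)$ and
$f_1=\cos^2\theta_{13}-f_2$. For adiabatic flavor evolution, the first-order
amplitude for $\nu_i\to\bar\nu_j$ is, up to a phase,
\begin{equation}\label{eq:Born}
\int_{r_0}^{R_\odot}\beta\,m_{ji}\,
\exp\Big[i\int_r^{R_\odot}(E_i-\bar E_j)\,dr'\Big]dr ,
\end{equation}
with $|m_{ii}|=|\sin(\theta_m-\bar\theta_m)|$ and
$|m_{12}|=|m_{21}|=|\cos(\theta_m-\bar\theta_m)|$ \cite{F05}. Integrating by
parts and keeping the term at $r_0$ gives
\begin{equation}\label{eq:endpoint}
P_{\rm core}=|\beta|^2\sum_{i,j}f_i|U_{ej}|^2
\frac{|m_{ji}|^2}{(E_i-\bar E_j)^2}\bigg|_{r_0}.
\end{equation}
For 10 MeV, $n_e=89N_A$ cm$^{-3}$ and $n_n=35N_A$ cm$^{-3}$, this reproduces
Eq.~(\ref{eq:core}).

The remaining integral may be dropped if $|E_i-\bar E_j|\ell\gg1$ along the whole
path. This is true for $i\ne j$, but not for $i=j$. At low density
\begin{equation}\label{eq:ratio}
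E_i-\bar E_i\simeq2V_{ii},\qquad |m_{ii}|\simeq2v/\omega .
\end{equation}
The coupling and the splitting both vanish in vacuum, but \emph{their ratio does
not}. At the base of the convective zone $1/(2V_{22})\simeq0.05R_\odot$, which is
650 times longer than $1/\omega$, and this length grows outward. Even a field
varying on the scale of the whole zone is therefore not followed adiabatically.

Parts of this effect have been noticed before. Ref.~\cite{F05} gives the coupling
$m_{ii}$ and attributes a small residual in a numerical solution to
nonadiabaticity near the top of the radiative zone. Ref.~\cite{Bakhti} displays
the closing gap, but sets it aside because the coupling vanishes in vacuum. The
analytical treatment of \cite{Miranda} drops $m_{ii}$ as being of order
$V_e/\omega$. That of \cite{AM} omits the $\bar\nu_e$ amplitude inside the Sun,
which removes the degeneracy. A related two-step transition in the flavor basis,
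which requires a twisting field, was found by Akhmedov, Petcov and Smirnov
\cite{APS}. Any numerical solution of Eq.~(\ref{eq:H}) contains the effect
implicitly. To our knowledge, its closed form and the resulting limit are new.

\section{Spin flip between degenerate levels}
\label{sect:flip}

It is not enough to insert Eq.~(\ref{eq:ratio}) into Eq.~(\ref{eq:Born}). At the
sensitivity of KamLAND, $\int|\beta|dr$ exceeds 10, so the first-order formula
needs justification. We now establish a result in which this integral does not
appear.

Consider an interval $r_1\le r\le R_\odot$ on which $V_e$ decreases monotonically
to zero. Let $v\geq0$ and $d$ be fixed multiples of $V_e$, as they are in
Eq.~(\ref{eq:H}). Let $\beta$ be continuous and piecewise smooth, with arbitrary
twist, and let it vanish at both ends. Define
\begin{equation}\label{eq:small}
\delta=\frac1\omega\int_{r_1}^{R_\odot}\big[|\beta'|+|\beta|(2v+|T|)\big]dr,
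\qquad
p_*=\frac{v}{\omega-|d|}\bigg|_{r_1},
\end{equation}
and suppose that $\delta\le1/3$, $p_*\le1/10$ and $|d|\le\omega/2$. The main
result is as follows. \emph{With a suitable choice of its overall phase, the
exact amplitude ${\cal A}_i$ for matter eigenstate $i$ at $r_1$ to leave the Sun
as $\bar\nu_i$ satisfies}
\begin{equation}\label{eq:main}
\left|{\cal A}_i-\frac2\omega\int_{r_1}^{R_\odot}\beta\,v\,e^{i\tau_i}dr\right|
\le\delta\left[p_*\Big(4+\int_{r_1}^{R_\odot}v\,dr\Big)+2\delta^2\right],
\qquad \tau_i(r)=2\int_r^{R_\odot}V_{ii}\,dr' .
\end{equation}
The proof has three steps. It follows the usual strategy for the adiabatic
evolution of degenerate levels \cite{Kato,WZ}.

(i) \emph{Diagonalize the vacuum and magnetic terms exactly.} Put
\[
\Lambda=\sqrt{\omega^2+4|\beta|^2},\qquad \tan2\vartheta=2|\beta|/\omega,\qquad
c=\cos\vartheta,\qquad s=\frac{\beta}{|\beta|}\sin\vartheta ,
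\]
so that $cs=\beta/\Lambda$ and $c^2-|s|^2=\omega/\Lambda$. The orthonormal states
\begin{equation}
\begin{aligned}
|N_1\rangle&=c|\nu_1\rangle+s|\bar\nu_2\rangle,&\qquad
|\bar N_1\rangle&=c|\bar\nu_1\rangle-s^*|\nu_2\rangle,\\
|N_2\rangle&=c|\nu_2\rangle+s|\bar\nu_1\rangle,&
|\bar N_2\rangle&=c|\bar\nu_2\rangle-s^*|\nu_1\rangle
\end{aligned}
\end{equation}
are eigenstates of Eq.~(\ref{eq:H}) without matter. Both $N_i$ and $\bar N_i$
have the energy $\lambda_i$, where $\lambda_{1,2}=(\omega\mp\Lambda)/2$. They
coincide with $\nu_i$ and $\bar\nu_i$ at the ends of the interval. Taking matrix
elements of $H-i\,d/dr$, we find that the exact Hamiltonian in the basis
$(N_1,N_2,\bar N_1,\bar N_2)$ is
\begin{equation}\label{eq:Hdressed}
\begin{pmatrix}H_+&W^\dagger\\W&H_-\end{pmatrix},\qquad
H_\pm=\begin{pmatrix}\lambda_1&0\\0&\lambda_2\end{pmatrix}
\pm\begin{pmatrix}V_{11}+\gamma&q\\q&V_{22}+\gamma\end{pmatrix},\qquad
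W=\begin{pmatrix}w&u\\u&w\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:entries}
q=\frac{v\omega}{\Lambda},\quad
\gamma={\rm Im}(s^*s')-|s|^2T,\quad
w=-\frac{2\beta v}{\Lambda},\quad
u=-\frac{\beta T}{\Lambda}-i(cs'-sc') .
\end{equation}
The entry $w$ is the sum of the paths $\nu_2\to\nu_1\to\bar\nu_2$ and
$\nu_2\to\bar\nu_1\to\bar\nu_2$. They add, because the moment is antisymmetric
and the matter potential changes sign for antineutrinos.

Let $\eta=\max|\beta|/\omega$. Since $\beta$ vanishes at both ends,
$\eta\le\delta/2$. With $\varphi=\arg\beta$ we have
\[
|cs'-sc'|=|\vartheta'+i\varphi'\sin\vartheta\cos\vartheta|\le|\beta'|/\omega,
\qquad
|{\rm Im}(s^*s')|=|\varphi'|\sin^2\vartheta\le\eta|\beta'|/\omega ,
\]
where we used $\sin\vartheta\le|\beta|/\omega$. Since $\|W\|\le|w|+|u|$, it
follows that
\begin{equation}\label{eq:norms}
\int\|W\|\,dr\le\delta,\qquad \int|\gamma|\,dr\le\eta\delta .
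\end{equation}

(ii) \emph{Expand in $W$.} The terms of order zero and two in the Dyson series do
not connect $N$ to $\bar N$. The remainder after second order is a triple ordered
integral of three spin-flip blocks multiplied by unitary operators, so its norm
is at most $\delta^3/6$. Hence
\begin{equation}\label{eq:Dyson}
\Big|{\cal A}_i+i\int\bar x^\dagger Wx\,dr\Big|\le\delta^3/6 .
\end{equation}
Here $x(r)$ is the initial state evolved forward from $r_1$ with $H_+$, and
$\bar x(r)$ is the final state evolved backward from $R_\odot$ with $H_-$.

(iii) \emph{Estimate $x$ and $\bar x$.} Take $i=2$; the case $i=1$ follows by
exchanging the indices. Define
\[
x_0=e^{-i\int_{r_1}^r(H_+)_{22}}\binom01,\qquad
\bar x_0=e^{i\int_r^{R_\odot}(H_-)_{22}}\binom01,\qquad
p=\frac{q}{\Lambda+d},\qquad \bar p=\frac{-q}{\Lambda-d},
\]
and note that $|p|,|\bar p|\le p_*$. Replace $(0,1)^T$ in $x_0$ by $(p,1)^T$. The
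resulting vector solves the Schr\"odinger equation for $H_+$ up to a residual of
norm at most $|p'|+|qp|$. At $r_1$ it lies within $p_*^2$ of the matter
eigenvector, whose rotation angle is $\frac12\arctan2p$. The same construction
applies to $\bar x_0$, with $\bar p(R_\odot)=0$. Because the evolution is
unitary, the errors are bounded by the integrated residuals:
\begin{equation}\label{eq:xbound}
\|x-x_0\|+\|\bar x-\bar x_0\|\le p_*^2+2p_*
+\int_{r_1}^r|p'|\,dr'+\int_r^{R_\odot}|\bar p'|\,dr'
+p_*\int_{r_1}^{R_\odot}v\,dr' .
\end{equation}

Regard $p$ and $\bar p$ as functions of $V_e$ and $\Lambda$. Their
$V_e$-derivatives are bounded in modulus by that of $v/(\omega-|d|)$. As $V_e$ is
monotonic, this dependence contributes at most $p_*$ to the two derivative
integrals together. Their $\Lambda$-derivatives are bounded by $3p_*/\omega$, and
$|\Lambda'|\le4\eta|\beta'|$, so this dependence contributes at most
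$12p_*\eta\delta\le6p_*\delta^2$. Since $p_*+6\delta^2<1$, the right side of
Eq.~(\ref{eq:xbound}) is below $p_*(4+\int v\,dr)$.

All four vectors have unit norm. Replacing $x,\bar x$ by $x_0,\bar x_0$ in
Eq.~(\ref{eq:Dyson}) therefore costs at most $\delta p_*(4+\int v\,dr)$. Up to a
constant phase, the integrand becomes
$w\exp(i\tau_2+2i\int_r^{R_\odot}\gamma)$. By Eq.~(\ref{eq:norms}), dropping
$\gamma$ costs at most $2\eta\delta^2\le\delta^3$. Replacing $\Lambda$ by
$\omega$ in $w$ costs at most $2\eta^2\delta\le\delta^3/2$. The three cubic terms
sum to less than $2\delta^3$, which proves Eq.~(\ref{eq:main}).

The entry $u$ drives $\nu_2\to\bar\nu_1$ and $\nu_1\to\bar\nu_2$. Its phase
advances at a rate close to $\omega$, so it selects small-scale structure in the
field. This is the channel studied in \cite{Miranda}, and it is negligible for
smooth fields.

For uniform composition, Eq.~(\ref{eq:main}) takes a simple form in terms of the
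dimensionless electron column $X(r)=\int_r^{R_\odot}V_e\,dr'$:
\begin{equation}\label{eq:FT}
{\cal A}_i\simeq\frac{2|U_{e1}U_{e2}|\,\mu_{12}}{\omega}\,{\cal B}_i,\qquad
{\cal B}_i=\int b\,e^{ik_iX}dX,\qquad k_i=2|U_{ei}|^2-y .
\end{equation}
The ${\cal B}_i$ do not depend on the neutrino energy. Different final mass
states are incoherent at the Earth. Averaging over $r_0$ removes the interference
between different initial levels, and also that with the amplitude generated in
the core. Neglecting Earth matter effects, we obtain for a smooth field
\begin{equation}\label{eq:total}
P=P_{\rm core}+P_{\rm out},\qquad
P_{\rm out}=\frac{4|U_{e1}U_{e2}|^2|\mu_{12}|^2}{\omega^2}
\sum_{i=1,2}f_i|U_{ei}|^2|{\cal B}_i|^2 .
\end{equation}

It remains to restore state 3. Without matter, the full Hamiltonian commutes with
the antiunitary map $(\nu,\bar\nu)\to(-\bar\nu^*,\nu^*)$, whose square is $-1$.
By Kramers' theorem, the levels remain doubly degenerate in any field. With
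$\omega_j=m_j^2/2E_\nu$, second-order perturbation theory gives the coupling
inside doublet $i$ as
\begin{equation}
w_i=2b\sum_{j\ne i}\frac{\mu_{ij}V_{ji}}{\omega_i-\omega_j}.
\end{equation}
In $w_2$, the weight of $\mu_{23}$ relative to $\mu_{12}$ is
$|U_{e3}/U_{e1}|\,\Delta m^2_{21}/|\Delta m^2_{32}|\simeq0.006$. We neglect it
below. The explicit bound in Eq.~(\ref{eq:main}) refers to the four-state system.

\section{Including nonstandard neutrino interactions}
\label{sect:NSI}

For uniform composition, Eq.~(\ref{eq:main}) also holds with nonstandard
interactions (NSI), since the phase of $V_{12}$ can be absorbed into $\beta$. Set
$\theta_{13}=0$ and neglect the muon-flavor couplings. As in \cite{F06,FLP},
write the traceless part of the flavor-basis potential as
$A[\cos2\alpha\,\sigma_3+\sin2\alpha(\cos2\phi\,\sigma_1+\sin2\phi\,\sigma_2)]$.
Projecting on the mass basis gives
\begin{equation}
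\begin{gathered}
v=A\sin\chi,\qquad V_{11,22}=T/2\pm A\cos\chi,\qquad
T=V_e(1-y+\epsilon_{ee}+\epsilon_{\tau\tau}\sin^2\theta_{23}),\\
\cos\chi=\cos2\alpha\cos2\theta_{12}-\sin2\alpha\sin2\theta_{12}\cos2\phi .
\end{gathered}
\end{equation}
Two consequences follow. (i) The phases $\tau_i$ depend on the sum
$\epsilon_{ee}+\epsilon_{\tau\tau}\sin^2\theta_{23}$, whereas solar flavor
oscillations depend only on the difference. (ii) The new channel closes when the
potential is diagonal in the mass basis. This is the same alignment that removes
the day/night effect \cite{FLP}, now evaluated for the solar composition.

NSI also change the condition for a true level crossing. At $\beta=0$, with
energies measured from $\omega/2$, the characteristic polynomials for neutrinos
and antineutrinos are $\lambda^2\mp T\lambda+D-\omega^2/4\mp\omega d/2$, where
$D=V_{11}V_{22}-v^2$. A common root requires $\lambda^2=\omega^2/4-D$ and
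$T\lambda=-\omega d/2$. For $T\neq0$, it exists precisely when
\begin{equation}\label{eq:cross}
\omega^2V_{11}V_{22}=T^2D .
\end{equation}
The two sides scale as $V_e^2$ and $V_e^4$. At fixed composition, and for
$v,T\ne0$, there is thus no crossing at any nonzero density if and only if
$0\le V_{11}V_{22}\le v^2$, that is,
\begin{equation}
2A|\cos\chi|\le|T|\le2A .
\end{equation}
Without NSI, Eq.~(\ref{eq:cross}) reduces to the resonance condition of
\cite{F05}. From here on we assume standard interactions.

\section{Searching for transition moments in the outer Sun}
\label{sect:search}

The convective zone begins at $r_b=0.713R_\odot$, where
$\rho_b\simeq0.19$ g/cm$^3$, and it has $y\simeq0.15$ \cite{BPB}. Its adiabatic
stratification is well approximated by $\rho\propto(R_\odot/r-1)^{3/2}$. With
$\cos^2t=r_b/R_\odot$, the column density is
\[
\int_{r_b}^{R_\odot}\rho\,dr=\rho_bR_\odot\,
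\frac{2\tan t-3t+\sin t\cos t}{\tan^3t}\simeq1.3\times10^9\ {\rm g/cm^2}.
\]
This gives $X_b\equiv X(r_b)\simeq4.4$. Since $k_2\simeq0.45$, the total phase is
$k_2X_b\simeq2.0$. \emph{The entire convective zone spans less than a third of
one $\nu_2$--$\bar\nu_2$ oscillation period.} At 10 MeV, $f_2\simeq0.90$ and
$f_1\simeq0.08$. The dominant, $i=2$, term of Eq.~(\ref{eq:total}) is
\begin{equation}\label{eq:num}
P_{\rm out}\simeq5.3\times10^{-11}\,\frac{f_2}{0.9}
\left(\frac{E_\nu}{10\,{\rm MeV}}\right)^2
\left|\frac{\mu_{12}{\cal B}_2}{10^{-12}\mu_B\cdot10\,{\rm kG}}\right|^2 .
\end{equation}
Its growth with energy distinguishes it from the nearly flat
Eq.~(\ref{eq:core}).

Consider a uniform field $B$ that fills the zone, with edges thin compared with
the zone but thick compared with $1/\omega$. Then
$|{\cal B}_2|=(2B/k_2)\sin(k_2X_b/2)\simeq3.7B$. The coefficient that replaces
$1.1\times10^{-10}$ in Eq.~(\ref{eq:core}) is $7\times10^{-10}$, for a field to
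which the endpoint formula assigns no flux. Near the experimental limit,
$\eta\simeq3.5\times10^{-3}$ and $\int|\beta|dr\simeq13$. However,
$\delta\simeq9.6\eta$, $p_*\simeq1.5\times10^{-3}$ and $\int v\,dr\simeq2.0$. The
right side of Eq.~(\ref{eq:main}) is then $0.11\eta$, compared with a leading
term of $3.3\eta$. The amplitude is controlled to better than 4\%.

The shape of the profile matters little. Let $\bar B=X_b^{-1}\int|b|\,dX$ be the
column-averaged strength of a field confined to the zone. Then
\begin{equation}\label{eq:twosided}
X_b\bar B\cos(k_2X_b/2)\le|{\cal B}_2|\le X_b\bar B .
\end{equation}
The upper bound is the triangle inequality and holds for any field. The lower
bound holds when $b$ has constant phase. To see this, take the real part of
$e^{-ik_2X_b/2}{\cal B}_2$ and use $k_2X_b<\pi$. Neither bound can be improved:
the upper is approached by one thin layer, and the lower by two equal layers at
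the top and bottom of the zone. Including the $i=1$ term in the upper bound, we
have at 10 MeV
\begin{equation}\label{eq:range}
3\times10^{-10}\lesssim
P_{\rm out}\left(\frac{10^{-12}\mu_B\cdot10\,{\rm kG}}{|\mu_{12}|\bar B}\right)^2
\lesssim1.2\times10^{-9}.
\end{equation}
Thus every smooth field of fixed direction is more efficient, per unit strength,
than a field in the core.

To apply the KamLAND bound, note that Eq.~(\ref{eq:num}) increases with energy.
It is therefore conservative to evaluate it at the threshold, 8.3 MeV, where
$f_2\simeq0.86$. The other terms in $P$ are positive. We find
\begin{equation}\label{eq:limit}
|\mu_{12}{\cal B}_2|\lesssim1.0\times10^{-8}\mu_B\,{\rm kG},\qquad
|\mu_{12}|\bar B\lesssim
\begin{cases}
2.7\times10^{-9}\mu_B\,{\rm kG}&\text{(uniform)},\\
4.2\times10^{-9}\mu_B\,{\rm kG}&\text{(fixed direction)}.
\end{cases}
\end{equation}
For comparison, Eq.~(\ref{eq:core}) turns the same data into
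$|\mu_{12}|B_\perp(r_0)\lesssim5.6\times10^{-9}\mu_B$ kG. The new limits refer to
the rms over the exposure and over the lines of sight, which pass close to the
solar equator. Turbulence may produce additional antineutrinos, possibly many
more \cite{F05,Miranda}. To first order in a fluctuating field of zero mean, the
mean amplitude is unchanged, and
$\langle|{\cal A}_2|^2\rangle\ge|\langle{\cal A}_2\rangle|^2$. At this order
Eq.~(\ref{eq:limit}) therefore constrains the mean field whatever the turbulent
spectrum.

The same mechanism operates at the top of the radiative zone. There we
approximate the density by an exponential, $X\propto e^{-r/h}$ with
$h\simeq0.1R_\odot$, and keep $y$ fixed. Fields that extend to large depth are
understood to be switched off slowly, and their deep part contributes only
through Eq.~(\ref{eq:endpoint}). Three cases can be evaluated explicitly:
\begin{itemize}
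\item For $b=B_0e^{i\kappa r}$ throughout an exponential envelope,
${\cal B}_2$ is a gamma-function integral. Using
$|\Gamma(1-i\kappa h)|^2=\pi\kappa h/\sinh\pi\kappa h$, we get
\begin{equation}
|{\cal B}_2|^2=\frac{B_0^2}{k_2^2}\,\frac{2\pi\kappa h}{1-e^{-2\pi\kappa h}} .
\end{equation}
For $\kappa h\gg1$ this describes a twist-induced resonance (cf.\ \cite{APS}) at
$2V_{22}=\kappa$. The response stays finite at zero twist.

\item A relic field that vanishes linearly at the boundary, $b=G(r_b-r)$ for
$r<r_b$, gives after one integration by parts
\begin{equation}
|{\cal B}_2|=\frac{Gh}{k_2}\left|\int_{k_2X_b}^\infty\frac{e^{i\tau}}{\tau}\,
d\tau\right|\simeq0.09\,GR_\odot .
\end{equation}
This is the closed form of the type of residual seen in \cite{F05}.

\item A single hump below the boundary, $b=B_0\sin k_2(X-X_b)$ for
$0\le X-X_b\le\pi/k_2$, has a width of about $R_\odot/10$ and
$|{\cal B}_2|=\pi B_0/2k_2$. Take $\mu_{12}=10^{-11}\mu_B$, as in \cite{F06},
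and $B_0=1$ MG. Then $P\simeq6\times10^{-4}$ at 10 MeV. Here
$\delta\simeq0.15$, $p_*\simeq4\times10^{-3}$ and $\int v\,dr\simeq5.1$, so
Eq.~(\ref{eq:main}) guarantees $P>3\times10^{-4}$.
\end{itemize}
The last field vanishes in the core and meets the two criteria used in
\cite{F05}: an amplitude below 5--7 MG and a scale no shorter than
$R_\odot/10$--$R_\odot/20$. It nevertheless exceeds even the first KamLAND bound.
These criteria and the absence of a crossing are therefore not sufficient for the
conclusion of \cite{F06,F05}; the field just below $r_b$ must be specified as
well. We do not claim that the Sun has such a field. Helioseismology limits the
field near $r_b$ to about 300 kG \cite{ACT}, for which the same profile gives
$P\simeq6\times10^{-5}$, comparable to the present bound.

Eq.~(\ref{eq:limit}) does not improve the best bounds on the moment alone. A
300 kG layer of thickness $0.04R_\odot$ at density $\rho_b$ has
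$|{\cal B}_2|\simeq1.7B$ and gives $|\mu_{12}|\lesssim2\times10^{-11}\mu_B$. This
is weaker than the limits on the effective moments from electron scattering,
$6.4\times10^{-12}\mu_B$ \cite{XENON}, and red giants,
$1.5\times10^{-12}\mu_B$ \cite{CR}. If instead $\bar B\lesssim10$ kG,
Eq.~(\ref{eq:range}) gives $P_{\rm out}\lesssim10^{-7}$ at 10 MeV for
$|\mu_{12}|\le10^{-11}\mu_B$, for any smooth profile. What changes is the
interpretation of the searches. They measure the large-scale field in the outer
Sun as well as the field in the core, and Eq.~(\ref{eq:total}) should replace
Eq.~(\ref{eq:core}) in their analysis.

\end{document}
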